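# A short shooting proof for bistable travelling waves with non-monotone delay

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alfaro, Ducrot and Giletti proved that $u_t=u_{xx}-u+f(u(t-\tau,x))$ has a bistable travelling wave for every delay $\tau>0$, with no monotonicity assumption on $f$. Their proof uses the Leray–Schauder degree. We give a short, self-contained proof by shooting in the speed. It uses only one-variable calculus and the Arzelà–Ascoli theorem, and it needs $f$ only to be continuous. As a supplement, we give an elementary proof of their oscillation theorem, with explicit thresholds.

## 1. Introduction

A travelling wave $U(x+ct)$ of the equation $u_t=u_{xx}-u+f(u(t-\tau,x))$ solves

$$
U''(x)=cU'(x)+U(x)-f(U(x-h)),\qquad h=c\tau. \tag{1}
$$

We make the following assumption.

**(H)** The function $f:[0,\infty)\to[0,\infty)$ is continuous. For some $\theta\in(0,1)$,

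$$
f(s)<s\ \text{ on }(0,\theta)\cup(1,\infty),\qquad f(s)>s\ \text{ on }(\theta,1),\qquad \int_0^1(f(s)-s)\,ds>0 .
$$

Moreover, $f>\theta$ on $(\theta,M]$, where $M=\max_{[0,1]}f$.

**Theorem 1.** *Assume (H). For every $\tau>0$ there are $c>0$ and a solution $U\in C_b^2(\mathbb R)$ of (1) such that*

$$
0<U<M,\qquad U(-\infty)=0,\qquad U(0)=\theta,
$$

$$
U'>0\ \text{ on }(-\infty,c\tau],\qquad \inf_{[c\tau,\infty)}U>\theta .
$$

### Previous results

For $f\in C^{1,\gamma}$, this is the main theorem of Alfaro, Ducrot and Giletti [1, Theorem 2.3]. They first solve a boundary value problem on a bounded interval, computing a Leray–Schauder degree through four homotopies. The a priori estimates use the sliding method, parabolic comparison and the classical bistable front. The degree argument is then repeated on a smaller set to control the crossings of $\theta$. Further uniform estimates let the interval grow to $\mathbb R$.

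I know of no other proof in this generality. For monotone $f$, existence goes back to Schaaf [7]; see also Fang and Zhao [3], and Griette, Herrera and Kang [5] for a recent age-structured analogue. Trofimchuk and Volpert [9] obtain monotone fronts by Lyapunov–Schmidt continuation. They assume that $f$ is unimodal and satisfies further conditions, and their result for positive speeds holds on a maximal interval of delays that may be bounded.

### What is new

The main contribution is the proof of Theorem 1 in Section 2. It uses no degree, fixed point theorem, sliding method, parabolic equation or previously known front. It also weakens $C^{1,\gamma}$ regularity to continuity.

For $c>0$, equation (1) can be integrated forward explicitly. We start from $0$ with a small slope $\varepsilon$. For small $c$ the solution falls back below $\theta$, and for large $c$ it escapes above $M$. At some intermediate speed it does neither, and we let $\varepsilon\to0$. The lack of monotonicity is handled by one observation, Lemma 1. It yields the separation of the two outcomes, the positive lower bound on the speed, and the inequality $\liminf_{+\infty}U>\theta$.

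Section 3 is a supplement, not needed for Theorem 1. It reproves the oscillation theorem [1, Theorem 2.6]. I do not revisit the convergence criteria [1, Theorem 2.4], whose proofs are already short and independent of the construction, or the corollary on periodic wavetrains [1, §5.3].

### Credit for ideas

Shooting in the speed is classical when there is no delay [2, 4], and Schaaf [7] used phase-plane ideas for monotone delayed equations. Xu, Ji, Mei and Yin [10] integrate step by step from a profile vanishing on a half-line, to construct sharp waves for a monostable equation with degenerate diffusion. The fact that the profile keeps rising for one more delay after reaching $\theta$, and its use to keep the profile above $\theta$, come from [1].

## 2. Proof of Theorem 1

By (H), the points $0,\theta,1$ are fixed by $f$, and $f([0,M])\subset[0,M]$. The theorem involves $f$ only on $[0,M]$, so we redefine $f=0$ on $(-\infty,0)$ and $f=f(M)$ on $(M,\infty)$. Then $f:\mathbb R\to[0,M]$ is uniformly continuous. With $m=\min_{[1,M]}f\in(\theta,1]$, we have

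$$
f(s)\ge\min\{s,m\}\qquad\text{for all }s\ge\theta. \tag{2}
$$

Throughout, $c>0$ and $h=c\tau$. A *solution on* $[a,\infty)$ is a continuous function on $\mathbb R$ that is $C^2$ and satisfies (1) on $[a,\infty)$, with one-sided derivatives at $a$.

Put $Lv=v''-cv'-v$. Let $\lambda_-<0<\lambda_+$ be the roots of $\lambda^2-c\lambda-1$, and let

$$
k(x)=\frac{e^{\lambda_+x}-e^{\lambda_-x}}{\lambda_+-\lambda_-}.
$$

Then $Lk=0$, $k(0)=0$, $k'(0)=1$, and $k'>0$ on $\mathbb R$. For a solution $u$, variation of constants applied to $u-u(a)$ gives

$$
u(x)=u(a)+u'(a)k(x-a)+\int_a^x k(x-y)\,\big[u(a)-f(u(y-h))\big]\,dy, \tag{3}
$$

$$
u'(x)=u'(a)k'(x-a)+\int_a^x k'(x-y)\,\big[u(a)-f(u(y-h))\big]\,dy. \tag{4}
$$

### 2.1. Solutions that stay above $\theta$

**Lemma 1.** *Let $u$ be a solution on $[a,\infty)$ with $u\ge\theta$ there. If $\theta<u(a)<1$ and $f(u)\ge u(a)$ on $[a-h,a]$, then $u'(a)>0$.*

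*Proof.* Suppose $u'(a)\le0$. The bracket in (4) is nonpositive for $y\in[a,a+h]$ and negative at $y=a+h$. Hence $u'\le0$ on $[a,a+h]$ and $u'(a+h)<0$.

Let $[a+h,b)$ be the maximal interval on which $u'<0$. On it, $\theta\le u(x)\le u(x-h)<1$, so $f(u(x-h))\ge u(x)$, and (1) gives $u''<0$. Thus $b=\infty$ and $u\to-\infty$, a contradiction. ∎

**Lemma 2.** *Let $u$ be a solution on $[\xi,\infty)$ with $u\ge\theta$ there. If $u(\xi)=\theta$ and $u'>0$ on $[\xi,\xi+h]$, then $\inf_{[\xi+h,\infty)}u>\theta$.*

*Proof.* Take $p\in(\xi,\xi+h)$ so close to $\xi$ that $\theta<u(p)<m$ and $u'>0$ on $[p,p+h]$. Suppose that $u$ returns to the value $u(p)$, for the first time at $a>p$. Then $u'(a)\le0$ and $a>p+h$, so $u\ge u(a)$ on $[a-h,a]$. By (2), also $f(u)\ge u(a)$ there. This contradicts Lemma 1. Hence $u>u(p)$ on $(p,\infty)$. ∎

### 2.2. The shots

For $c,\varepsilon>0$, define the *shot* $u$ by $u=0$ on $(-\infty,0]$ and

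$$
u(x)=\varepsilon k(x)-\int_0^x k(x-y)f(u(y-h))\,dy\qquad(x\ge0). \tag{5}
$$

This determines $u$ successively on $[0,h]$, $[h,2h]$, and so on. It is a solution on $[0,\infty)$ with $u'(0)=\varepsilon$. The functions $u$ and $u'$ are jointly continuous in $(c,x)\in(0,\infty)\times[0,\infty)$. Indeed, for $c\ge\underline c>0$ this follows from (5) by induction over intervals of length $\underline c\tau$.

As long as $u$ has been nondecreasing and $u(x-h)\le\theta$, we have

$$
(u'-cu)'=u(x)-f(u(x-h))\ge u(x)-u(x-h)\ge0 .
$$

So $u'\ge cu+\varepsilon\ge\varepsilon$, and $u'$ cannot vanish in this phase. Therefore $u$ reaches $\theta$ at a first point $\xi$, and

$$
u'\ge cu+\varepsilon>0\qquad\text{on }[0,\xi+h]. \tag{6}
$$

We say that the shot

- **falls** if $u(x)<\theta$ and $u'(x)<0$ at some $x>0$;
- **escapes** if there is $X>0$ such that $u(X)>M$, $u'(X)>0$, and $\max\{u-\theta,u'\}>0$ on $[0,X]$.

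For fixed $\varepsilon$, both conditions are open in $c$. They exclude each other, because for an escaping shot (4) with $a=X$ and $f\le M$ give $u'>0$ on $[X,\infty)$. By the mean value theorem, a shot that does not fall satisfies $u\ge\theta$ on $[\xi,\infty)$.

**Lemma 3.** *There is $c_0>0$ such that the shot falls whenever $c,\varepsilon\le c_0$.*

*Proof.* Let $G(s)=\int_0^s(f(r)-r)\,dr$. Since $G(\theta)<0<G(1)$ and $f(s)>s$ on $(\theta,1)$,

$$
\kappa:=\min_{s\in[\theta,1]}\big(|G(s)|+f(s)-s\big)>0 .
$$

Let $\omega$ be the modulus of continuity of $f$. Choose $c_0\in(0,1]$ with

$$
\tfrac12c_0^2+3c_0+2\omega(3c_0\tau)<\kappa .
$$

Suppose that a shot with $c,\varepsilon\le c_0$ does not fall. Let $[0,\sigma)$ be the maximal interval on which $u'>0$ and $u<1$, so that $\xi<\sigma\le\infty$. On this interval $u''\le u'+u$, hence $(u'-2u)'\le-(u'-2u)$. It follows that $u'\le2u+\varepsilon\le3$.

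By (1),

$$
\big(\tfrac12u'^2+G(u)\big)'=u'\,\big[cu'+f(u(x))-f(u(x-h))\big].
$$

The bracket is at most $3c+\omega(3h)$ in absolute value, and $\int_0^\sigma u'\le1$. Thus

$$
\big|\tfrac12u'^2+G(u)\big|\le\eta:=\tfrac12\varepsilon^2+3c+\omega(3h)<\kappa-\omega(3h)\qquad\text{on }[0,\sigma).
$$

Let $\ell=\lim_{x\uparrow\sigma}u(x)\in(\theta,1]$. Since $G(\ell)\le\eta<\kappa\le G(1)$, we have $\ell<1$. Also $\sigma<\infty$, since otherwise the derivative of the bounded function $u'-cu$ would tend to $\ell-f(\ell)<0$.

Hence $u'(\sigma)=0$. So $|G(\ell)|\le\eta$, and $f(\ell)-\ell\ge\kappa-\eta>\omega(3h)$. Therefore

$$
f(u)\ge f(\ell)-\omega(3h)>\ell=u(\sigma)\qquad\text{on }[\sigma-h,\sigma].
$$

Lemma 1 now gives $u'(\sigma)>0$, a contradiction. ∎

### 2.3. Choosing the speed

Fix $c_1>c_0$ with $\theta e^{c_1^2\tau}>M$, and let $0<\varepsilon\le c_0$. The shot with speed $c_0$ falls. The shot with speed $c_1$ escapes, with $X=\xi+h$, because (6) gives $u(\xi+h)\ge\theta e^{c_1h}>M$. Since $[c_0,c_1]$ is connected, there is a speed in it whose shot neither falls nor escapes.

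For this shot, (6) and Lemma 2 give $u>\theta$ on $(\xi,\infty)$. So $\max\{u-\theta,u'\}>0$ on $[0,\infty)$. If $u$ exceeded $M$, the mean value theorem would give $X$ with $u(X)>M$ and $u'(X)>0$, and the shot would escape. Hence

$$
0\le u\le M\ \text{ on }\mathbb R,\qquad u\ge\theta\ \text{ on }[\xi,\infty). \tag{7}
$$

### 2.4. Letting $\varepsilon\to0$

Take $\varepsilon_n\to0$. Let $u_n$ be the shots just found, with speeds $c^{(n)}\in[c_0,c_1]$ and crossing points $\xi_n$. We may assume $c^{(n)}\to c\ge c_0$. By (5), $\theta\le\varepsilon_nk(\xi_n)$. Since $k$ is locally bounded, uniformly for speeds in $[c_0,c_1]$, this forces $\xi_n\to\infty$.

Put $U_n=u_n(\cdot+\xi_n)$. On $[-\xi_n,\infty)$ we have $|(U_n'-c^{(n)}U_n)'|\le M$, and every unit interval contains a point where $|U_n'|\le M$. So $U_n'$ and $U_n''$ are uniformly bounded there. By the Arzelà–Ascoli theorem and (1), a subsequence converges in $C^2_{\rm loc}$ to a solution $U\in C_b^2(\mathbb R)$ of (1). By (6) and (7),

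$$
0\le U\le M,\qquad U(0)=\theta,\qquad U'\ge cU\ \text{ on }(-\infty,h],\qquad U\ge\theta\ \text{ on }[0,\infty).
$$

In particular $U(x)\le\theta e^{cx}$ for $x\le0$, so $U(-\infty)=0$.

If $U(a)=0$ for some $a$, then $U'(a)=0$. Formula (3), now valid for all real $x$, gives $U\le0$ on $\mathbb R$. In the same way, $U(a)=M$ gives $U\ge M$ on $\mathbb R$. Both contradict $U(0)=\theta$. Thus $0<U<M$, and $U'\ge cU>0$ on $(-\infty,h]$. Finally, Lemma 2 gives $\inf_{[h,\infty)}U>\theta$. This proves Theorem 1. ∎

## 3. Supplement: oscillations for large delay

The following hypothesis is implied by [1, Assumption 2.5].

**(O)** In addition to (H), there are $\theta<\alpha<\beta<1$ such that $f$ is strictly increasing on $[0,\beta]$ and strictly decreasing on $[\beta,M]$, with $f(\alpha)=1$ and $m=f(M)>\alpha$. The derivative $f'(1)$ exists, and

$$
J:=\int_0^m\big(\min\{f(s),m\}-s\big)\,ds>0 .
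$$

**Theorem 2.** *Assume (O), $|f'(1)|\ge10^8/J^2$ and $\tau\ge\max\{1,\ln(M/\theta)\}$. Then every wave as in Theorem 1 satisfies*

$$
\liminf_{x\to+\infty}U(x)<1<\limsup_{x\to+\infty}U(x).
$$

This is [1, Theorem 2.6] with "large enough" made explicit. The constant $10^8$ is crude. The number $J$ depends only on $m$ and $f|_{[0,\alpha]}$, so $f'(1)$ can be varied independently of it.

The proof in [1] follows Trofimchuk, Tkachenko and Trofimchuk [8]. It uses the discrete Lyapunov functional of Mallet-Paret and Sell [6], the exclusion of superexponential decay, eigenfunction expansions, and the stability of nonlocal monotone fronts. We keep the idea of slow oscillation from these works (Step 3), but need none of these results.

*Proof.* Note that $m<1$ and $J\le\frac12$. The function $g=\min\{f,m\}$ is nondecreasing on $\mathbb R$ and equals $m$ on $[\alpha,\infty)$. In Steps 1–4 we suppose that $U(+\infty)=1$ and derive a contradiction.

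**Step 1: $U'>0$ wherever $U\le m$.** Otherwise, let $a$ be the first point with $U(a)\le m$ and $U'(a)\le0$. Then $a>h$, so $\theta<U(a)<1$. On $(-\infty,a]$ the function $\min\{U,m\}$ is nondecreasing, and hence so is $g(U)$.

Let $\sigma\le a$ be the first zero of $U'$. Either $\sigma=a$ or $U(\sigma)>m$, so $U(\sigma)\ge U(a)$. Since $U''(\sigma)\le0$, equation (1) gives $f(U(\sigma-h))\ge U(a)$. Therefore $f(U)\ge g(U)\ge U(a)$ on $[\sigma-h,a]$, contradicting Lemma 1.

It follows that $U$ equals $m$ at a single point $x_m$, with $U'>0$ on $(-\infty,x_m]$ and $U>m$ on $(x_m,\infty)$.

**Step 2: $c\le1$ and $h\ge J/4$.** On $(-\infty,h]$ the function $U'-cU$ is nondecreasing, as in Section 2.2. It is at least $-cU$, which tends to $0$ at $-\infty$. So $U'\ge cU$ there, and $M>U(h)\ge\theta e^{c^2\tau}$. Hence $c\le1$.

As in Lemma 3, $e^x(U'-2U)$ is nonincreasing on $(-\infty,x_m]$. It vanishes at $-\infty$, so $U'\le2U\le2$ on this interval. Consequently $U''\le2c+U-g(U-2h)$ there. Multiplying by $U'$ and integrating gives

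$$
0\le2c+\int_0^m\big(s-g(s-2h)\big)\,ds=2c-J+\int_{m-2h}^m g\le2c-J+2h .
$$

Since $c\le h$, we get $h\ge J/4$.

**Step 3: slow oscillation.** Put $z=U-1$ and $F=1-f(U)$, so that $Lz(x)=F(x-h)$. Let $t_0$ be the unique point where $U=\alpha$, and put $t_{-1}=-\infty$. Then $F>0$ on $(t_{-1},t_0)$, and $F$ has the sign of $z$ on $(t_0,\infty)$.

We show by induction that the successive zeros $t_1<t_2<\cdots$ of $z$, as long as they exist, are sign changes and satisfy $t_j>t_{j-2}+h$. This inequality is trivial for $j=1$. Suppose that it holds for $j$, and that $F$ changes sign at $t_0,\dots,t_{j-1}$. Say $z<0$ on $(t_{j-1},t_j)$; the other case is symmetric. Then $z'(t_j)\ge0$, and (4) reads

$$
z'(x)=z'(t_j)k'(x-t_j)+\int_{t_j}^xk'(x-y)F(y-h)\,dy .
$$

- If $t_j<t_{j-1}+h$, then $F(y-h)>0$ for $t_j<y<t_{j-1}+h$. So $z'>0$ on $(t_j,t_{j-1}+h]$.
- If $t_j\ge t_{j-1}+h$, then $z'(t_j)>0$. Otherwise the formula would give $z'<0$ on $(t_j,t_j+h]$, then on $(t_j,t_j+2h]$, and so on, contradicting $z(+\infty)=0$.

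In both cases $z$ changes sign at $t_j$, and the next zero, if any, exceeds $t_{j-1}+h$. This completes the induction. In particular, the zeros do not accumulate. We also obtain the following property, and the same for the pair $(-F,-z)$.

**(S)** *If $F$ has the signs $+,-,+$ at points $p_1<p_2<p_3<p_1+h$, then $z$ is increasing on $[p_3,p_1+h]$.*

Indeed, let $t_j$ be the last sign change of $F$ before $p_3$. Then $p_1<t_{j-1}$, so $[p_3,p_1+h]\subset(t_j,t_{j-1}+h)$, and the first case above applies.

**Step 4: the contradiction.** We use an elementary estimate. If $|v|\le A$ on a closed interval $I$ of length $l\le1$, then

$$
\min_I|Lv|\le43A/l^2. \tag{8}
$$

To see this, choose points in the first and last thirds of $I$ where $|v'|\le6A/l$. Between them, apply the mean value theorem to $v'-cv$, whose derivative is $Lv+v$. This gives a point where $|Lv|\le36A/l^2+6A/l+A$.

Put $d=J/8\le h/2$, $\delta=d/25\le1/400$ and $\mu=\frac23|f'(1)|$. Since $U\to1$, for large $x$ we can write $F(x)=\rho(x)z(x)$ with $\mu\le\rho(x)\le2\mu$. Our assumption on $f'(1)$ gives $43/(\mu\delta^2)\le\frac1{10}$. Applying (8) to $z$ on $[x+h,x+h+\delta]$, we obtain

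$$
\min_{[x,x+\delta]}|z|\le\tfrac1{10}\sup_{[x+h,\infty)}|z|\qquad\text{for all large }x. \tag{9}
$$

Take $x$ very large, and let $Q$ attain the minimum in (9). Let $q$ maximize $|z|$ on $[Q,\infty)$. Then $z(q)\neq0$, and $q>Q$ by (9). So $w=z/z(q)$ satisfies

$$
w(q)=1,\qquad Lw(q)<0,\qquad |w|\le1\ \text{ on }[q,\infty).
$$

By (9), $|w|\le\frac1{10}$ at some points

$$
x_1\in[q-3\delta,q-2\delta],\quad x_2\in[q-\delta,q),\quad x_3\in(q,q+\delta],\quad x_4\in[q+2\delta,q+3\delta].
$$

Thus $w$ has a narrow peak at $q$. We show that $Lw$ takes a positive value on each side of it.

*Left side.* Suppose $Lw\le0$ on $[x_1,q]$. Let $\varphi(y)=k(y-x_1)/k(q-x_1)-\frac1{10}$. Then $L(w-\varphi)<0$, so $w-\varphi$ has no negative interior minimum. As $w\ge\varphi$ at both ends, $w\ge\varphi$ throughout. Since $1\le k'(y)\le e^{2y}$ for $y\ge0$,

$$
w(x_2)\ge\frac{k(\delta)}{k(3\delta)}-\frac1{10}\ge\frac14-\frac1{10}>\frac1{10},
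$$

which is false. So $Lw(r_1)>0$ for some $r_1\in[q-3\delta,q)$.

*Right side.* There is a point of $(q,x_3)$ where $w'\le-0.9/\delta$, and a point of $(x_3,x_4)$ where $w'\ge-0.2/\delta$. The mean value theorem for $w'-cw$ gives $r_2\in(q,q+3\delta)$ with

$$
Lw(r_2)\ge\frac{0.7/\delta-2}{3\delta}-1\ge\frac1{5\delta^2}.
$$

So $F/z(q)$ has the signs $+,-,+$ at $r_1-h$, $q-h$, $r_2-h$. By (S), $w$ is increasing on $[r_2-h,r_1]$. Also $w(r_2-h)>0$. For $y\in[r_2,r_1+h]$ we therefore have

$$
Lw(y)=\rho(y-h)\,w(y-h)\ge\mu\,w(r_2-h)\ge\tfrac12Lw(r_2)\ge\frac1{10\delta^2}>\frac{43}{d^2}.
$$

This interval has length at least $h-6\delta\ge d$, and $|w|\le1$ on it. This contradicts (8). Hence $U$ does not converge to $1$.

**Step 5: oscillation.** Let $\ell_-$ and $\ell_+$ be the lower and upper limits of $U$ at $+\infty$, so that $\theta<\ell_-\le\ell_+\le M$. Since $U$ is bounded, it is the convolution of $f(U(\cdot-h))$ with the Green's function of $-L$, which is positive and has integral $1$. Hence

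$$
\min_{[\ell_-,\ell_+]}f\le\ell_-\le\ell_+\le\max_{[\ell_-,\ell_+]}f .
$$

If $\ell_-\ge1$, the maximum is at most $1$, so $\ell_\pm=1$. If $\ell_+\le1$, then again $\ell_\pm=1$, because $\ell_-<1$ would give $f>\ell_-$ on $[\ell_-,1]$. Both cases contradict Step 4. So $\ell_-<1<\ell_+$. ∎
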